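\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate,1]{label=(\arabic*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem \ref{thm:twogen}}
\newtheorem*{thmB}{Theorem \ref{thm:onerel}}
\newtheorem*{thmC}{Theorem \ref{thm:partition}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}

\title{Semistability at infinity and left-orderable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We use invariant orders to prove new cases of the conjecture that all finitely presented groups are semistable at infinity.
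Our first theorem establishes it for every two-generator left-orderable group.
Our second theorem shows that a single relation is responsible for this: a finitely presented two-generator group is semistable at infinity as soon as one of its relations traces a simple loop in a left-orderable quotient, whatever its other relations are.
Our third theorem allows any number of generators. A one-ended left-orderable counterexample to the conjecture would be a union of proper malnormal subgroups, any two of which generate their free product.
In particular, the conjecture holds for left-orderable groups without non-abelian free subgroups.
Whenever we obtain semistability, it follows that $H^2(G,\Z G)$ is free abelian.
\end{abstract}

\section{Introduction}

In 1979, R. Geoghegan raised the question of whether every finitely presented group is semistable at infinity (see \cite{Gui16}). A positive answer would imply that $H^2(G,\Z G)$ is always free abelian \cite{GM85}, which is an older problem attributed to H. Hopf.
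Semistability is known for groups with an infinite finitely generated normal subgroup of infinite index \cite{Mih83}, for one-relator groups \cite{MT92a}, for hyperbolic groups \cite{BM91,Swa96} and for cubulated groups \cite{She23}. It is preserved by amalgams and HNN extensions over finitely generated subgroups \cite{MT92b}. We refer to \cite{Mih25} for a full account.

These results start from a normal subgroup, a splitting or a curvature condition. Such data let one cut the Cayley graph into pieces that can be understood, as Mihalik and Shepherd \cite{MS23} do with the halfspaces of a splitting.
Here we cut the Cayley graph using an order. A group is \emph{left-orderable} if it has a total order that is invariant under left multiplication. For countable groups this is the same as having a faithful action on the line by increasing homeomorphisms. No splitting or curvature condition is involved, and the group may be perfect.

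\begin{theorem}\label{thm:twogen}
Every finitely presented left-orderable group that is generated by two elements is semistable at infinity.
\end{theorem}

The proof uses just one relation of the group, and it needs the order only on a quotient. This gives the following more general theorem, in which $G$ may have torsion.

\begin{theorem}\label{thm:onerel}
Let $G$ be a finitely presented group generated by $a$ and $b$, and let $\pi:G\to Q$ be a homomorphism to a left-orderable group. Suppose that some non-empty cyclically reduced word $r$ in $a,b$ represents $1$ in $G$, and that no proper non-empty subword of $r$ maps to $1$ in $Q$. Then $G$ is semistable at infinity.
\end{theorem}

The closest earlier result that we know is the case where $\pi$ maps onto $Q=\Z^2$. There, Brown's computation \cite{Bro87} of the Bieri--Neumann--Strebel invariant of a one-relator group provides a map from $G$ onto $\Z$ with finitely generated kernel, and \cite{Mih83} applies. Theorem \ref{thm:onerel} also covers groups with no non-trivial map to $\Z$ (Example \ref{ex:covers}).

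With more generators we do not settle the question for all left-orderable groups. We show instead that a counterexample must have a very special algebraic structure.

\begin{theorem}\label{thm:partition}
Let $G$ be a one-ended finitely presented left-orderable group that is not semistable at infinity. Then there is a conjugation-invariant family $\cP$ of proper malnormal subgroups of $G$ such that:
\begin{enumerate}
\item $G$ is the union of the members of $\cP$.
\item For distinct $P,P'\in\cP$, the natural map $P*P'\to G$ is injective.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:conditions}
A one-ended finitely presented left-orderable group $G$ is semistable at infinity if any one of the following holds:
\begin{enumerate}
\item $G$ has no non-abelian free subgroup.
\item Some element of $G$ lies in no proper malnormal subgroup.
\item $G$ is generated by non-trivial elements $g_1,\dots,g_k$ such that, for each $i\geq2$, the natural map $\langle g_1,\dots,g_{i-1}\rangle*\langle g_i\rangle\to G$ is not injective.
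\end{enumerate}
\end{corollary}

The method also applies to orderable subgroups of arbitrary groups. In the next result, unlike in \cite{Mih83}, the subgroup need not be finitely generated.

\begin{theorem}\label{thm:normal}
Let $G$ be a one-ended finitely presented group. Suppose $G$ has a subnormal subgroup that is left-orderable, is not locally cyclic, and has no non-abelian free subgroup. Then $G$ is semistable at infinity.
\end{theorem}

Applying \cite{GM85}, we obtain a positive answer to Hopf's problem for all of these groups.

\begin{corollary}
If $G$ is as in Theorem \ref{thm:twogen}, \ref{thm:onerel} or \ref{thm:normal}, or in Corollary \ref{cor:conditions}, then $H^2(G,\Z G)$ is free abelian.
\end{corollary}

\S\ref{sec:action} turns semistability into a fixed point problem, for an action of $G$ in which each element of infinite order fixes at most one point. This action plays the role of Mihalik's combination theorem for subgroups \cite{Mih86}. It is modelled on the affine actions used by Peterson and Thom \cite{PT11} for groups with positive first $\ell^2$-Betti number, and Theorem \ref{thm:partition} is an analogue of their decomposition of such groups into malnormal subgroups.

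\S\ref{sec:order} contains the combinatorics of ordered groups that we need. Lemma \ref{lem:future} is a one-sided version of a lemma of Neumann and Higman \cite{Neu49,Hig52}, proved by the method of Nash-Williams \cite{NW63}. Lemma \ref{lem:closed} adapts the leading term argument behind Dubrovin's theorem \cite{Dub87}, which says that non-zero elements of the group algebra of a one-sidedly ordered group act invertibly on series with well-ordered support.

\S\ref{sec:fixed} is the core of the paper. It shows that a suitable relation forces a fixed point. The idea is to push the obstruction towards the top of the order, and separately towards the bottom, and then to compare the results. The two pushed obstructions lie in regions that diverge from each other, which leaves only finitely many possibilities for the comparison.

\S\ref{sec:proofs} contains the proofs of the results stated above, and \S\ref{sec:examples} gives examples of their scope and their limits.

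\section{An action that detects semistability}\label{sec:action}

Throughout this section, $G$ is a one-ended finitely presented group and $X$ is the Cayley $2$-complex of a finite presentation, with $G$ acting on the left. ``Almost all'' means all but finitely many.

\begin{definition}
A \emph{neighborhood sequence} consists of the following data.
\begin{enumerate}
\item Finite sets $K_0\subseteq K_1\subseteq\cdots$ with union $G$, such that the largest subcomplex $U_n$ of $X$ with vertex set $G-K_n$ is connected.
\item A proper edge path ray $\omega$, starting at a vertex $v_0$ and passing successively through vertices $v_1,v_2,\dots$, such that the part of $\omega$ from $v_n$ onwards lies in $U_n$.
\end{enumerate}
Write $\omega_n$ for the segment of $\omega$ from $v_0$ to $v_n$. Put $\Pi=\pi_1(U_0,v_0)$, and let $\Pi_n\leq\Pi$ be the image of $\pi_1(U_n,v_n)$, with the base point moved along $\omega_n$. The group $G$ is \emph{semistable at infinity} if the chain $\Pi_0\geq\Pi_1\geq\cdots$ is eventually constant for every neighborhood sequence.
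\end{definition}

This is the usual Mittag-Leffler form of the definition \cite[Chapter 16]{Geo08}. For a group with more than one end, the condition is imposed at each end. The only such groups that we meet are virtually free, and for these it holds trivially.

Fix a neighborhood sequence and a maximal tree in $U_0$. The tree assigns an element $\theta(e)\in\Pi$ to each oriented edge $e$ of $U_0$. Put $\theta(e)=1$ for the other edges of $X$, and extend $\theta$ multiplicatively to edge paths. Then $\theta$ sends each loop in $U_0$ based at $v_0$ to its homotopy class, and it sends each loop that is null-homotopic in $U_0$ to $1$.

For each $g\in G$, choose an edge path $p_g$ from $1$ to $g$, and write
$$\theta(x,g)=\theta(xp_g)\qquad(x\in G).$$
Every edge loop $q$ contracts in a finite subcomplex of $X$, and almost all translates of that subcomplex lie in $U_0$. Therefore
\begin{equation}\label{eq:flat}
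\theta(xq)=1\quad\text{for almost all }x\in G.
\end{equation}
In particular, for given $g,h\in G$ we have
\begin{equation}\label{eq:cocycle}
\theta(x,g)\theta(xg,h)=\theta(x,gh)\quad\text{for almost all }x\in G.
\end{equation}

\begin{definition}
An \emph{$n$-section} is a function $\sigma:G\to\Pi_n\backslash\Pi$. For $g\in G$, its set of \emph{$g$-jumps} is
$$J(\sigma,g)=\{x\in G\mid \sigma(x)\theta(x,g)\neq\sigma(xg)\}.$$
We call $\sigma$ \emph{admissible} if $\sigma(x)=\Pi_n\theta(\omega_nq)$ for almost all vertices $x$ of $U_n$, where $q$ is an edge path in $U_n$ from $v_n$ to $x$.
\end{definition}

The coset $\Pi_n\theta(\omega_nq)$ is independent of $q$, by the definition of $\Pi_n$. So admissible $n$-sections exist, and any two of them agree at almost all points. If $\sigma$ is admissible then each $J(\sigma,g)$ is finite, because $xp_g\subseteq U_n$ for almost all $x$. The issue is whether these finite sets can be bounded independently of $n$.

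\begin{definition}
Let $\cS$ be the set of sequences $(\sigma_n)_{n\geq0}$, where $\sigma_n$ is an admissible $n$-section, modulo the following equivalence relation: $(\sigma_n)\sim(\tau_n)$ if there is a single finite subset of $G$ outside of which $\sigma_n=\tau_n$ for every $n$. Write $[\sigma_n]$ for the class of $(\sigma_n)$.
\end{definition}

For an $n$-section $\sigma$ and $g\in G$, put
$$(g\sigma)(x)=\sigma(xg)\theta(x,g)^{-1}.$$
The functions $g\sigma$ and $\sigma$ differ exactly on $J(\sigma,g)$, so $g\sigma$ is admissible if $\sigma$ is. The exceptional sets in \eqref{eq:flat} and \eqref{eq:cocycle} do not involve $n$. It follows that $g[\sigma_n]=[g\sigma_n]$ defines an action of $G$ on $\cS$, and that
\begin{equation}\label{eq:fix}
g\text{ fixes }[\sigma_n]\quad\Longleftrightarrow\quad\bigcup_nJ(\sigma_n,g)\text{ is finite.}
\end{equation}

\begin{lemma}\label{lem:criterion}
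If $G$ fixes a point of $\cS$, then the chain $(\Pi_n)$ is eventually constant.
\end{lemma}
\begin{proof}
Let $[\sigma_n]$ be fixed. For a generator $s$ of the presentation, \eqref{eq:flat} shows that $\theta(x,s)$ is the value of $\theta$ on the $s$-edge leaving $x$, for almost all $x$. So by \eqref{eq:fix} there is an $m$ such that $\sigma_n(x)\theta(e)=\sigma_n(y)$ for every $n$ and every edge $e$ of $U_m$, with initial vertex $x$ and terminal vertex $y$.

Let $n\geq m$. Admissibility gives $\sigma_n(v_k)=\Pi_n\theta(\omega_k)$ for large $k$. Going back along $\omega$ inside $U_m$, we get $\sigma_n(v_m)=\Pi_n\theta(\omega_m)$. Going around any loop $q$ in $U_m$ based at $v_m$, we then get
$$\Pi_n\theta(\omega_m)\theta(q)=\Pi_n\theta(\omega_m).$$
Hence $\Pi_m\leq\Pi_n$, and so $\Pi_m=\Pi_n$.
\end{proof}

\begin{lemma}\label{lem:unique}
An element $g\in G$ of infinite order fixes at most one point of $\cS$.
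\end{lemma}
\begin{proof}
Suppose that $g$ fixes $[\sigma_n]$ and $[\tau_n]$. Let $E$ be the finite set of all $g$-jumps of all the $\sigma_n$ and $\tau_n$, and let $D_n$ be the finite set on which $\sigma_n\neq\tau_n$. For $x\notin E$, we have $x\in D_n$ if and only if $xg\in D_n$. Since $D_n$ is finite, every $x\in D_n$ satisfies $xg^i\in E$ and $xg^{-j}\in E$ for some $i\geq0$ and $j\geq1$. Only finitely many $x$ lie between two points of $E$ on a coset of $\langle g\rangle$ in this way. Thus $\bigcup_nD_n$ is finite.
\end{proof}

\begin{definition}
A \emph{relation} is a formal word $r=s_1^{\epsilon_1}\cdots s_m^{\epsilon_m}$ with $\epsilon_j=\pm1$, whose letters stand for elements of $G$ and whose value in $G$ is $1$. The \emph{position} of the $j$th letter is the element
$$u_j=\begin{cases}s_1^{\epsilon_1}\cdots s_{j-1}^{\epsilon_{j-1}},&\epsilon_j=1,\\ s_1^{\epsilon_1}\cdots s_{j}^{\epsilon_{j}},&\epsilon_j=-1.\end{cases}$$
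So the $j$th step of the loop that reads $r$ from $x$ joins $xu_j$ and $xu_js_j$, in one direction or the other.
\end{definition}

\begin{lemma}\label{lem:nosingle}
For each relation $r$ there is a finite set $E_r\subseteq G$ with the following property. If $x\notin E_r$ and $\sigma$ is any $n$-section, admissible or not, then the number of indices $j$ with $xu_j\in J(\sigma,s_j)$ is not equal to one.
\end{lemma}
\begin{proof}
By \eqref{eq:flat}, $\theta(xu_1,s_1)^{\epsilon_1}\cdots\theta(xu_m,s_m)^{\epsilon_m}=1$ for all $x$ outside a finite set $E_r$. For such $x$, any $m-1$ of the equations $\sigma(xu_j)\theta(xu_j,s_j)=\sigma(xu_js_j)$ imply the remaining one.
\end{proof}

\section{Ascending and descending sets}\label{sec:order}

In this section $G$ is any countable group, $H\leq G$ is a subgroup, and $\pi:H\to Q$ is a homomorphism to a left-orderable group. By taking inverses, we obtain a total order on $Q$ that is invariant under \emph{right} multiplication.

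Choose a left transversal $T$ of $H$ in $G$ and a total order on $T$. Define the \emph{height} of $th$, for $t\in T$ and $h\in H$, to be the element $(t,\pi(h))$ of the lexicographically ordered set $T\times Q$. Write $x\prec y$ if $x$ has smaller height than $y$, and $x\preceq y$ if it has smaller or equal height. Both relations are invariant under right multiplication by $H$. If $h,h'\in H$ and $\pi(h)\neq\pi(h')$, then $xh$ and $xh'$ have different heights for every $x\in G$.

\begin{definition}
A subset of $G$ is \emph{ascending} if it contains no infinite sequence of distinct elements $y_1\succeq y_2\succeq\cdots$. It is \emph{descending} if it contains no infinite sequence of distinct elements $y_1\preceq y_2\preceq\cdots$.
\end{definition}

Each of these properties is preserved by passing to subsets, by finite unions, and by right multiplication by elements of $H$. Every infinite sequence in a totally ordered set has a weakly monotone subsequence. So a set is both ascending and descending if and only if it is finite.

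\begin{lemma}\label{lem:future}
Let $E\subseteq G$ and $D\subseteq H$ be finite. Let $Y$ be the set of last terms of sequences
$$x_0\prec x_1\prec\dots\prec x_k\qquad(k\geq0)$$
with $x_0\in E$ and $x_i\in x_{i-1}D$ for $1\le i\le k$. Then $Y$ is ascending.
\end{lemma}
\begin{proof}
For $y\in Y$, let $k(y)$ be the least $k$ for which such a sequence ends at $y$. Call an infinite sequence of distinct elements $y_1\succeq y_2\succeq\cdots$ of $Y$ \emph{bad}, and suppose that one exists. Choose $y_1,y_2,\dots$ recursively, so that $k(y_i)$ is as small as possible subject to $y_1,\dots,y_i$ being the beginning of a bad sequence. The resulting sequence is bad.

Almost all $y_i$ lie outside $E$, and $D$ is finite. So there are $d\in D$, indices $i_1<i_2<\cdots$ and elements $z_j\in Y$ with
$$y_{i_j}=z_jd,\qquad z_j\prec y_{i_j},\qquad k(z_j)<k(y_{i_j}).$$
The $z_j$ are distinct, and right invariance gives $z_1\succeq z_2\succeq\cdots$. As $z_1\prec y_{i_1}$, they all have smaller height than each of $y_1,\dots,y_{i_1-1}$. Thus
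$$y_1,\dots,y_{i_1-1},z_1,z_2,\dots$$
is bad, which contradicts the choice of $y_{i_1}$.
\end{proof}

Now fix a non-empty finite set $A\subseteq H$ on which $\pi$ is injective.

\begin{definition}
Let $E\subseteq G$. A set $J\subseteq G$ is \emph{closed off $E$} if $|xA\cap J|\neq1$ for every $x\in G-E$.
\end{definition}

\begin{lemma}\label{lem:closed}
For each finite $E\subseteq G$ there are an ascending set $E^+$ and a descending set $E^-$ such that every set $J$ that is closed off $E$ satisfies the following.
\begin{enumerate}
\item If $J$ is ascending then $J\subseteq E^+$, and if $J$ is descending then $J\subseteq E^-$.
\item If $J$ is finite then it lies in the finite set $E^+\cap E^-$.
\item If $E=\emptyset$ and $J$ is ascending or descending, then $J=\emptyset$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $E^+$ be the set obtained by applying Lemma \ref{lem:future} to the finite sets $EA$ and $A^{-1}A$. Define $E^-$ in the same way, using the reverse order. Both are empty when $E$ is, so (2) and (3) follow from (1).

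Suppose $J$ is ascending, and let $y\in J$. Let $x$ be the element of $yA^{-1}$ of least height. Then $y\in xA$. For each $u\in A$ we have $x\preceq yu^{-1}$, and hence $xu\preceq y$. The elements of $xA$ have distinct heights, so $y$ is strictly the highest of them.

If $y\notin EA$ then $x\notin E$, so $xA$ contains a second element $y'$ of $J$. It satisfies $y'\prec y$ and $y\in y'A^{-1}A$. We can repeat this step until we reach $EA$, and we do reach $EA$ after finitely many steps because $J$ is ascending. Reading the resulting sequence backwards shows that $y\in E^+$. The descending case is symmetric.
\end{proof}

\section{Relations force fixed points}\label{sec:fixed}

We return to the setting of \S\ref{sec:action}, and consider the action $G\curvearrowright\cS$ given by an arbitrary neighborhood sequence.

\begin{definition}
Let $r$ be a relation whose letters stand for elements of a subgroup $H$, and let $\pi:H\to Q$ be a homomorphism to a left-orderable group. We say that $\pi$ \emph{separates} a letter $a$ in $r$ if $a^{\pm1}$ occurs in $r$, and the positions of different occurrences of $a^{\pm1}$ have different images under $\pi$.
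\end{definition}

In this situation we always apply \S\ref{sec:order} with $A$ equal to the set of these positions. We first show that a fixed point passes to a separated letter.

\begin{proposition}\label{prop:extend}
Suppose that $\pi$ separates $a$ in the relation $r$. If a point of $\cS$ is fixed by all the other letters of $r$, then it is fixed by $a$.
\end{proposition}
\begin{proof}
Let $[\sigma_n]$ be the point. Let $E$ be the union of $E_r$ and all the sets $J(\sigma_n,s_j)u_j^{-1}$, where $n\geq0$ and $s_j$ is a letter other than $a$. This is finite by \eqref{eq:fix}. By Lemma \ref{lem:nosingle}, each of the finite sets $J(\sigma_n,a)$ is closed off $E$. By Lemma \ref{lem:closed}(2), they all lie in one finite set.
\end{proof}

The next proposition produces a fixed point when none is given. It concerns a subgroup $H=\langle a,b\rangle$ with $\pi(b)\neq1$, and we need some terminology for this case.

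Call the cosets $x\langle b\rangle$ \emph{lines}. By right invariance, height is strictly monotone along each line, although the direction may depend on the line. So each line has an upper end and a lower end. Upper half-lines are ascending and lower half-lines are descending.

If $B$ is a union of lines, let $\partial B$ be the set of $x$ such that exactly one of $x$ and $xa$ lies in $B$. Let $r$ be a relation in $a,b$ in which $\pi$ separates $a$. A loop that reads $r$ can enter or leave $B$ only at an occurrence of $a^{\pm1}$, and these occurrences have distinct positions. Hence
\begin{equation}\label{eq:even}
|xA\cap\partial B|\text{ is even for every }x\in G.
\end{equation}
If $\partial B$ is empty, then $B$ is a union of left cosets of $H$.

\begin{proposition}\label{prop:two}
Let $H=\langle a,b\rangle\leq G$, with $\langle b\rangle$ of infinite index in $H$. Let $\pi:H\to Q$ be a homomorphism to a left-orderable group. Suppose that $\pi(b)\neq1$, and that $\pi$ separates $a$ in some relation $r$ in the letters $a,b$. Then $H$ fixes a point of $\cS$.
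\end{proposition}
\begin{proof}
By Proposition \ref{prop:extend}, it is enough to find a point fixed by $b$. Put $E=E_r$, and take $E^+$ and $E^-$ from Lemma \ref{lem:closed}. For each $n$, choose any admissible $n$-section $\sigma_n$.

\smallskip
\emph{Step 1: pushing the jumps up and down.}
Only finitely many lines contain a $b$-jump of $\sigma_n$, and each contains finitely many. So there is a unique $n$-section $\sigma_n^+$ that has no $b$-jumps and agrees with $\sigma_n$ near the lower end of every line. It need not be admissible, but it agrees with $\sigma_n$ outside a finite union $Y$ of upper half-lines. Therefore
$$J(\sigma_n^+,a)\subseteq J(\sigma_n,a)\cup Y\cup Ya^{-1},$$
and this set is ascending. Since $\sigma_n^+$ has no $b$-jumps, Lemma \ref{lem:nosingle} shows that $J(\sigma_n^+,a)$ is closed off $E$.

Define $\sigma_n^-$ in the same way, agreeing with $\sigma_n$ near the upper end of every line. Lemma \ref{lem:closed}(1) now gives
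\begin{equation}\label{eq:cones}
J(\sigma_n^+,a)\subseteq E^+\quad\text{and}\quad J(\sigma_n^-,a)\subseteq E^-\qquad\text{for every }n.
\end{equation}

\emph{Step 2: comparing the two sections.}
Put
$$B_n=\{x\in G\mid\sigma_n^+(x)\neq\sigma_n^-(x)\}.$$
This is a union of lines, because neither section has a $b$-jump. It is a finite union, because both sections agree with $\sigma_n$ on any line that contains no $b$-jump of $\sigma_n$. If $x$ is an $a$-jump of neither section, then they agree at $x$ if and only if they agree at $xa$. So \eqref{eq:cones} implies
$$\partial B_n\subseteq E^+\cup E^-.$$

We claim that there are only finitely many different sets $B_n$. The set
$$F=E^+A^{-1}A\,\cap\,E^-A^{-1}A$$
is both ascending and descending, and hence finite. It therefore suffices to show that $\partial B_m\cap F=\partial B_n\cap F$ implies $B_m=B_n$.

Assume the first equality. Let $B=B_m\triangle B_n$, and let
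$$Z=\partial B=\partial B_m\triangle\partial B_n\subseteq(E^+\cup E^-)-F.$$
No set $xA$ meets both $Z\cap E^+$ and $Z\cap E^-$. Indeed, if it contained $z\in Z\cap E^+$ and $z'\in Z\cap E^-$, then $z\in z'A^{-1}A$, and so $z\in F$. Hence $xA\cap Z\cap E^+$ is either empty or equal to $xA\cap Z$. In both cases it has even size, by \eqref{eq:even}.

This shows that the ascending set $Z\cap E^+$ is closed off $\emptyset$. It is therefore empty, by Lemma \ref{lem:closed}(3). Likewise $Z\cap E^-$ is empty. So $\partial B=\emptyset$, and $B$ is a union of cosets of $H$. Each such coset contains infinitely many lines, while $B$ contains finitely many. Thus $B=\emptyset$, and the claim is proved.

\smallskip
\emph{Step 3: gluing.}
By the claim, $\bigcup_nB_n$ consists of finitely many lines. Cut each of them into a lower and an upper half-line, at a place that does not depend on $n$. Define $\tau_n$ to be $\sigma_n^+$ on these lower half-lines and $\sigma_n^-$ on these upper half-lines. On all other lines, let $\tau_n$ be the common value of $\sigma_n^+$ and $\sigma_n^-$.

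The section $\tau_n$ agrees with $\sigma_n$ on almost all lines, and near both ends of every line. It is therefore admissible. Its $b$-jumps occur only at the finitely many chosen cuts. By \eqref{eq:fix}, $b$ fixes $[\tau_n]$.
\end{proof}

A simpler version of this argument determines the number of ends. The following lemma makes no use of $\cS$ or of an ambient group.

\begin{lemma}\label{lem:oneend}
Let $H=\langle a,b\rangle$ be any group, and suppose that $b$, $\pi$ and $r$ satisfy the hypotheses of Proposition \ref{prop:two}. Then $H$ is one-ended.
\end{lemma}
\begin{proof}
We use \S\ref{sec:order} and \eqref{eq:even} with $G=H$. Let $Y\subseteq H$ have finite edge boundary in the Cayley graph. Let $Y^+$ be the union of the lines whose lower end lies in $Y$. It agrees with $Y$ outside finitely many upper half-lines, so $\partial Y^+$ is ascending. By \eqref{eq:even} and Lemma \ref{lem:closed}(3), $\partial Y^+$ is empty, so $Y^+$ is $\emptyset$ or $H$.

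The same holds for the set $Y^-$ defined using upper ends. There are infinitely many lines, and almost all of them are contained in $Y$ or disjoint from it. Hence $Y^+=Y^-$. It follows that $Y$ is finite or has finite complement.
\end{proof}

We finish by spelling out what these results say about left-orderable subgroups.

\begin{proposition}\label{prop:orderable}
Let $L$ be a left-orderable subgroup of $G$.
\begin{enumerate}
\item If $a,b\in L$, then $\langle a,b\rangle$ is cyclic, or is free with basis $a,b$, or fixes a point of $\cS$.
\item If $P\leq L$ fixes a point $\xi\in\cS$ and $a\in L$ does not fix $\xi$, then $P*\langle a\rangle\to L$ is injective.
\item If $P,P'\leq L$ fix different points of $\cS$, then $P*P'\to L$ is injective.
\end{enumerate}
\end{proposition}
\begin{proof}
In each part we take $\pi$ to be the inclusion into $L$. Note that $L$ is torsion-free.

(1) Suppose that $\langle a,b\rangle$ is neither cyclic nor free on $a,b$. A torsion-free virtually cyclic group is cyclic, so $b\neq1$ and $\langle b\rangle$ has infinite index. The Cayley graph of $\langle a,b\rangle$ is not a tree, so it contains an embedded cycle. This cycle uses an $a$-edge, since $b$ has infinite order. It spells a relation in which $a$ is separated, and Proposition \ref{prop:two} applies.

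(2) Consider the connected graph with vertices $xP$, and with one edge from $xP$ to $xaP$ for each $x\in\langle P,a\rangle$. By Bass--Serre theory \cite{Ser80}, it is a tree if and only if $P*\langle a\rangle\to L$ is injective. An embedded cycle would spell a relation in $a$ and elements of $P$ in which the occurrences of $a$ have distinct positions. Proposition \ref{prop:extend} would then show that $a$ fixes $\xi$.

(3) Let $P$ fix $[\sigma_n]$ and let $P'$ fix $[\tau_n]$. Consider the bipartite graph with one edge from $xP$ to $xP'$ for each $x\in\langle P,P'\rangle$. If the map is not injective, then this graph has an embedded cycle. So there are distinct elements $u_1,\dots,u_{2k}$ of $L$, with $k\geq1$, such that $g_j=u_j^{-1}u_{j+1}$ lies in $P$ for odd $j$ and in $P'$ for even $j$. Indices are taken modulo $2k$.

Put $A=\{u_1,\dots,u_{2k}\}$. By \eqref{eq:flat} and \eqref{eq:fix}, there is a finite set $E$ such that the following hold for all $x\notin E$ and all $n$:
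\begin{itemize}
\item $\theta(xu_1,g_1)\cdots\theta(xu_{2k},g_{2k})=1$;
\item $xu_j\notin J(\sigma_n,g_j)$ for odd $j$, and $xu_j\notin J(\tau_n,g_j)$ for even $j$.
\end{itemize}
Suppose that $x\notin E$, and that $\sigma_n=\tau_n$ at $2k-1$ of the points of $xA$. Going once around the cycle, using $\sigma_n$ and $\tau_n$ alternately, we see that they agree at the remaining point too. So the finite set on which $\sigma_n\neq\tau_n$ is closed off $E$. Lemma \ref{lem:closed}(2) gives $[\sigma_n]=[\tau_n]$, contrary to assumption.
\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}

\begin{thmB}
Let $G$ be a finitely presented group generated by $a$ and $b$, and let $\pi:G\to Q$ be a homomorphism to a left-orderable group. Suppose that some non-empty cyclically reduced word $r$ in $a,b$ represents $1$ in $G$, and that no proper non-empty subword of $r$ maps to $1$ in $Q$. Then $G$ is semistable at infinity.
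\end{thmB}
\begin{proof}
We may assume that $G$ is not virtually cyclic. Then $\langle b\rangle$ has infinite index, and $r$ has length $m\geq2$. Each letter of $r$ is a proper subword, so it has non-trivial image in $Q$. As $Q$ is torsion-free, both $a$ and $b$ occur in $r$. In particular $\pi(b)\neq1$.

The prefixes of $r$ of lengths $0,\dots,m-1$ have distinct images in $Q$. So two occurrences of $a^{\pm1}$ can have positions with the same image only if they form a cyclic subword $a^{-1}a$. There is no such subword, and hence $\pi$ separates $a$ in $r$.

By Lemma \ref{lem:oneend}, $G$ is one-ended. By Proposition \ref{prop:two}, it fixes a point of $\cS$ for every neighborhood sequence. Lemma \ref{lem:criterion} completes the proof.
\end{proof}

\begin{thmA}
Every finitely presented left-orderable group that is generated by two elements is semistable at infinity.
\end{thmA}
\begin{proof}
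We may assume that the group is not free on its two generators. Let $r$ be a shortest non-empty reduced word in them that represents $1$. Then $r$ is cyclically reduced, and no proper non-empty subword of it represents $1$. Apply Theorem \ref{thm:onerel} with $\pi$ the identity.
\end{proof}

\begin{thmC}
Let $G$ be a one-ended finitely presented left-orderable group that is not semistable at infinity. Then there is a conjugation-invariant family $\cP$ of proper malnormal subgroups of $G$ such that:
\begin{enumerate}
\item $G$ is the union of the members of $\cP$.
\item For distinct $P,P'\in\cP$, the natural map $P*P'\to G$ is injective.
\end{enumerate}
\end{thmC}
\begin{proof}
By Lemma \ref{lem:criterion}, there is a neighborhood sequence for which $G$ fixes no point of $\cS$. Let $\cP$ consist of the non-trivial point stabilizers, together with the centralizers $C(b)$ of the elements $b$ that fix no point. This family is invariant under conjugation and covers $G$. The point stabilizers are proper, and they are malnormal by Lemma \ref{lem:unique}, since $G$ is torsion-free.

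Next, let $b$ be an element that fixes no point. By Proposition \ref{prop:orderable}(1),
\begin{equation}\label{eq:dich}
\text{for each }g\in G,\ \langle b,g\rangle\text{ is cyclic or is free with basis }b,g.
\end{equation}
We show that $C(b)$ is locally cyclic. Suppose that $b\in\langle c\rangle$ and $g\in C(b)$. Then $c$ fixes no point, and $\langle c,g\rangle$ has $b$ in its center. So $\langle c,g\rangle$ is cyclic, by \eqref{eq:dich} applied to $c$. By induction, every finite subset of $C(b)$ lies in a cyclic group containing $b$.

If a non-trivial $c\in C(b)$ fixed a point, then that point would be its only fixed point, and $b$ would fix it too. So $c$ fixes no point. Thus $C(c)$ and $C(b)$ are both abelian and both contain $b$ and $c$, which implies that they are equal.

Suppose that $C(b)\cap gC(b)g^{-1}\neq1$. By the previous paragraph the two subgroups are equal, so $b$ commutes with $gbg^{-1}$. Now \eqref{eq:dich} gives $g\in C(b)$. Hence $C(b)$ is malnormal. It is proper because $G$ is finitely generated and not cyclic.

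It remains to check (2). For two point stabilizers, use Proposition \ref{prop:orderable}(3). For a point stabilizer and a centralizer $C(b)$, apply Proposition \ref{prop:orderable}(2) to each non-trivial element of $C(b)$, and use the fact that $C(b)$ is locally cyclic. For two different centralizers $C(b)$ and $C(b')$, non-trivial elements $c\in C(b)$ and $c'\in C(b')$ do not commute. So they freely generate a free group, by \eqref{eq:dich}, and we again conclude by local cyclicity.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:conditions}]
Suppose that $G$ is not semistable at infinity, and take $\cP$ from Theorem \ref{thm:partition}. Condition (2) clearly fails. Condition (1) fails because $\cP$ has at least two non-trivial members.

If (3) holds, choose $P\in\cP$ containing $g_1$. Suppose that $g_1,\dots,g_{i-1}\in P$, and choose $P'\in\cP$ containing $g_i$. The map $P*P'\to G$ is not injective, so $P'=P$. By induction $P=G$, which is a contradiction.
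\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:normal}]
Let $N$ be the subgroup, and fix a neighborhood sequence. As $N$ is not locally cyclic, it has a non-cyclic two-generator subgroup $P$. By Proposition \ref{prop:orderable}(1), $P$ fixes a point $\xi\in\cS$. Since $N$ has no non-abelian free subgroup, Proposition \ref{prop:orderable}(2) shows that all of $N$ fixes $\xi$.

Take a series $N=N_0\lhd N_1\lhd\dots\lhd N_k=G$. If $N_i$ fixes $\xi$, then $\xi$ is its only fixed point by Lemma \ref{lem:unique}, so $N_{i+1}$ fixes $\xi$. Thus $G$ fixes $\xi$, and Lemma \ref{lem:criterion} applies.
\end{proof}

\begin{remark}
Propositions \ref{prop:extend} and \ref{prop:two} also give a version of Theorem \ref{thm:onerel} with more generators. Let $G=\langle g_1,\dots,g_k\rangle$ be one-ended and finitely presented. Suppose that $b=g_1$ and $a=g_2$ satisfy the hypotheses of Proposition \ref{prop:two}. Suppose also that, for each $i\geq3$, some homomorphism from $\langle g_1,\dots,g_i\rangle$ to a left-orderable group separates $g_i$ in a relation among $g_1,\dots,g_i$. Then $G$ is semistable at infinity. The homomorphisms for different $i$ need not be related.
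\end{remark}

\section{Some examples}\label{sec:examples}

\begin{example}\label{ex:covers}
Let $Q$ be a left-orderable group generated by $a$ and $b$, but not freely. It need not be finitely presented. Let $r$ be a shortest non-empty reduced word in $a,b$ that is trivial in $Q$. If $w_1,\dots,w_k$ are \emph{any} words that are trivial in $Q$, then
$$G=\langle a,b\mid r,w_1,\dots,w_k\rangle$$
is semistable at infinity, by Theorem \ref{thm:onerel}. In particular, all sufficiently long finite truncations of a presentation of $Q$ on $a,b$ are semistable at infinity. We do not need to know whether they are orderable, or even torsion-free.

For instance, let $Q$ be the fundamental group of the homology sphere obtained by $1/n$ surgery on the figure-eight knot, with $n\geq1$. This group is non-trivial, perfect and two-generated, and it is left-orderable by \cite{BGW13}. Since $Q$ is perfect, we can choose $w_1\in a[F,F]$ and $w_2\in b[F,F]$, where $F$ is the free group on $a,b$. Then $G$ is perfect for every choice of $w_3,\dots,w_k$, so there is no map onto $\Z$ to which \cite{Bro87} could be applied.
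\end{example}

\begin{example}
In Lemma \ref{lem:closed} we cannot drop the assumption that $\pi$ is injective on $A$. Let $H=(\Z/2)\wr\Z$ be the lamplighter group with its usual map onto $\Z$, and let $A=\{1,c\}$ for a lamp generator $c$. Every finite union of cosets of $\langle c\rangle$ is closed off $\emptyset$. This is consistent with Mihalik's theorem \cite{Mih25b} that the lamplighter group, which is two-generated but not finitely presented, is not semistable at infinity.
\end{example}

\begin{example}
The fundamental group of a closed orientable surface of genus at least two is left-orderable, and all of its two-generator subgroups are free. Its maximal cyclic subgroups form a family as in Theorem \ref{thm:partition}. The group is nevertheless semistable at infinity. So the existence of such a family does not characterize failure of semistability. The one-ended left-orderable groups that Theorem \ref{thm:partition} leaves open are exactly those that have such a family.
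\end{example}

\end{document}
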